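\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{{\rm Zer}}
\newcommand{\Dir}{{\rm Dir}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Irreducible analytic components]{On irreducible analytic components of exponential hypersurfaces}
\author{Claude}
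\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two rings of functions on $\C^n$: exponential polynomials with rational frequencies, and exponential sums with constant coefficients and arbitrary real frequencies. We prove that if $f$ is irreducible in either ring, and is not a unit times a function of one linear form, then its zero set has exactly one irreducible complex analytic component which is not a hyperplane. Thus, apart from hyperplanes, Ritt's algebraic factorization gives the decomposition of the zero set into analytic components. In particular, for a polynomial $P$ of degree $d$ the zero set of $P(z,e^z)$ has at most $d^2$ components other than hyperplanes, and this bound is attained. No genericity assumption and no transcendence conjecture is used.
\end{abstract}

\maketitle

\section{Introduction}

Riener and Vorobjov \cite{RV} asked what the irreducible components of the zero set of an exponential polynomial look like, and how many of them there can be. They used the topology whose closed sets are themselves defined by exponential polynomials. Assuming Schanuel's conjecture, they proved that a real exponential hypersurface coming from an irreducible algebraic set is irreducible, unless its components of codimension 1 are rational hyperplanes.

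An exponential hypersurface is also an analytic set. As such it has a much finer decomposition, in which arbitrary entire functions may separate components. In one variable the algebra says nothing about this decomposition: $e^z-z$ has no algebraic factorization, but its zeros can be shared between two entire factors in uncountably many ways. The aim of this paper is to show that in several variables the algebra determines it, with hyperplanes again the only exception.

We write $z=x+iy\in\C^n$ and $\lambda\cdot z=\sum\lambda_jz_j$. An \emph{exponential polynomial} is a function
$$f(z)=\sum_{\lambda\in\Lambda}p_\lambda(z)e^{\lambda\cdot z},$$
where $\Lambda\subset\R^n$ is a finite set of \emph{frequencies} and the $p_\lambda$ are non-zero complex polynomials. Let $\cP_n$ be the ring of such functions with $\Lambda\subset\Q^n$; it contains the functions $P(z,e^z)$ studied in \cite{RV}. Let $\cS_n$ be the ring of \emph{exponential sums}, for which all $p_\lambda$ are constant. The units of both rings have the form $ce^{\lambda\cdot z}$. We call $f$ \emph{degenerate} if it is a unit times a function of a single linear form.

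The zero set of $f$ in $\C^n$ is denoted by $\ZZ(f)$, and \emph{component} always means irreducible component of a complex analytic set. A hyperplane $\{\lambda\cdot z=c\}$ has \emph{normal} $\lambda$, and is \emph{rational} if one can take $\lambda\in\Q^n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a non-degenerate irreducible element of $\cP_n$ or of $\cS_n$. Then $\ZZ(f)$ has exactly one component which is not a hyperplane.

The normal of every hyperplane in $\ZZ(f)$ is proportional to a difference of two frequencies of $f$. If $f\in\cP_n$, there are finitely many such hyperplanes, and they pass through the origin when the coefficients of $f$ are algebraic numbers.
\end{theorem}

Every non-zero element of either ring is a product of irreducible elements and degenerate factors, so the theorem describes all components other than hyperplanes. It has the following consequences.

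\begin{corollary}\label{cor:number}
If $P\in\C[X_1,\dots,X_n,U_1,\dots,U_n]$ is non-zero of degree $d$, then the zero set of $P(z,e^z)$ has at most $d^2$ components which are not hyperplanes. The bound is attained for all $n\ge2$ and $d\ge1$.
\end{corollary}

\begin{corollary}\label{cor:factors}
Let $f$ belong to $\cP_n$ or $\cS_n$, and suppose that $\ZZ(f)$ contains no hyperplane. Then every entire function dividing $f$ is a nowhere vanishing entire function times a factor of $f$ in the same ring.
\end{corollary}

\begin{corollary}\label{cor:real}
Let $f\in\cP_n$ be irreducible and $V=\ZZ(f)\cap\R^n$. Suppose that an entire function vanishes on a connected $(n-1)$-dimensional real analytic submanifold of $V$ which lies in no hyperplane. Then it vanishes on all of $V$ outside finitely many rational hyperplanes.
\end{corollary}

\begin{corollary}\label{cor:phase}
Let $\mu$ be a finitely supported measure on $\R^n$ whose Laplace transform is irreducible in $\cS_n$ and vanishes on no hyperplane. If $\nu$ is any compactly supported distribution with $|\widehat\nu|=|\widehat\mu|$ on $\R^n$, then, up to a translation and a constant of modulus 1, $\nu$ is $\mu$ or its complex conjugate reflection.
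\end{corollary}

The algebraic factorization of exponential polynomials goes back to Ritt \cite{Ritt27} and Gourin \cite{Gourin}; see \cite{EvdP} for several variables. Ritt \cite{Ritt29} studied functions which are algebraic over exponential sums, and Berenstein and Dostal \cite{BD} described entire quotients of exponential sums in several variables. In those results an algebraic relation for the unknown function is given in advance, whereas here the factor is an arbitrary entire function. The closest analytic result we know is due to Rubel, Squires and Taylor \cite{RST}, who proved that $f_1(z_1)+\dots+f_n(z_n)$ is irreducible for non-constant entire $f_j$ and $n\ge3$. Theorem~\ref{thm:main} is also related to Simpson's connectedness theorem for leaves of holomorphic one-forms on projective varieties \cite{Simpson}, and to the toric Bertini theorem \cite{FMZ}, which concerns algebraic subgroups.

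Both halves of the theorem are reduced to $n=2$. For $\cS_2$ we show that a suitable derivative of the logarithm of an entire factor has discrete Fourier spectrum (Section~\ref{sec:sums}). For $\cP_2$ we construct an algebraic factor near infinity and then extend it (Section~\ref{sec:two}). Using logarithmic derivatives to detect factors is familiar from Ruppert's work on polynomials \cite{Ruppert}. The idea of freezing the polynomial variables at a distant imaginary point comes from Brownawell and Masser \cite{BM}, and we combine it with an elementary case of the extension of holomorphic motions \cite{BersRoyden}. We do not treat irrational frequencies and non-constant coefficients together; see Section~\ref{sec:open}.

We give three examples.

\begin{example}
The function $f=z_1(e^{z_2}-1)+z_2(e^{z_1}-1)$ appears in \cite{RV}. It is irreducible in $\cP_2$, and its real zeros form the two coordinate axes. By Theorem~\ref{thm:main}, its complex zero set consists of the two axes and exactly one more component,
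$$\frac{e^{z_1}-1}{z_1}+\frac{e^{z_2}-1}{z_2}=0.$$
Thus hyperplanes cannot be omitted from Theorem~\ref{thm:main} or from Corollary~\ref{cor:factors}.
\end{example}

\begin{example}\label{ex:sharp}
The product of the expressions $1+\omega U_1^{1/d}+\omega'U_2^{1/d}$ over all $d$-th roots of unity $\omega,\omega'$ is a polynomial $P$ of degree $d$. The function $P(z,e^z)$ has $d^2$ pairwise non-associate irreducible factors in $\cP_n$. They are non-degenerate, and each contributes its own component.
\end{example}

\begin{example}
Let $f=(e^{z_1}-1)(e^{z_2}-1)(e^{\sqrt2z_1+\sqrt3z_2}-1)-c$. For $c=0$ the set $\ZZ(f)$ is an infinite union of lines. For $c\ne0$ it contains no line, and $f$ is irreducible in $\cS_2$ by Eisenstein's criterion. Hence $\ZZ(f)$ is an irreducible curve for every $c\neq0$.
\end{example}

\section{Factorization and hyperplane components}\label{sec:prelim}

Given finitely many exponential polynomials, choose $\lambda_1,\dots,\lambda_N\in\R^n$ which are linearly independent over $\Q$, span $\R^n$, and generate a group $\Gamma$ containing all their frequencies. For $F\in\C[X,U^{\pm1}]$, where $X=(X_1,\dots,X_n)$ and $U=(U_1,\dots,U_N)$, put
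$$E(F)=F(z,e^{\lambda_1\cdot z},\dots,e^{\lambda_N\cdot z}).$$
The homomorphism $E$ is injective. When dealing with $\cP_n$ we rescale $z$ and take the standard basis, so that $N=n$ and $E(F)=F(z,e^z)$. Changes of variables from $GL_n(\Z)$ preserve this setting; we call them \emph{unimodular}.

The Newton polytope of $F$ is always taken with respect to $U$. We write $\partial_v$ for the derivative in the direction $v$, and $D_v$ for the derivation with $E(D_vF)=\partial_vE(F)$.

\begin{definition}
A Laurent polynomial $F(X,U)$ is \emph{stably irreducible} if $F(X,U^m)$ is irreducible for all $m\ge1$, where $U^m=(U_1^m,\dots,U_N^m)$.
\end{definition}

Any finitely generated group of frequencies containing $\Gamma$ is the direct sum of a free group and a group lying between $\Gamma$ and some $\frac1m\Gamma$. Hence $E(F)$ is irreducible in $\cP_n$ or $\cS_n$ exactly when $F$ is stably irreducible, and this property survives enlarging $\Gamma$.

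The first lemma is a form of the theorem of Ritt and Gourin.

\begin{lemma}\label{le:ritt}
Let $k$ be an algebraically closed field of characteristic zero, and let $F\in k[X,U]$ have degree at most $d$ and be irreducible in $k[X,U^{\pm1}]$. Suppose that $F$ involves $X$, or that its Newton polytope $\Delta$ has dimension at least 2. Then $F(X,U^m)$ has at most $d^2$ irreducible factors for every $m$, and for some $m$ they are all stably irreducible.
\end{lemma}

\begin{proof}
The factors are distinct, and multiplying the $U_j$ by $m$-th roots of unity permutes them transitively up to units. Let $r$ be their number, and let $H$ be one of them, normalized to contain the exponent $0$. If $F$ involves $X$, then $r\le d$.

Otherwise, let $\Gamma'$ be generated by $m\Z^N$ and the exponents of $H$. The stabilizer of $H$ is the annihilator of $\Gamma'$, so $[\Gamma':m\Z^N]=r$. Also $m\Delta$ is a translate of $r\Delta_H$, where $\Delta_H$ is the Newton polytope of $H$. Project to a coordinate plane in which $\Delta$ has positive area. The image of $\Delta$ has area at most $d^2/2$, and that of $\Delta_H$ has area at least $m^2/(2r)$. Thus $m^2d^2/2\ge rm^2/2$, i.e., $r\le d^2$. For the last claim, take $m$ with $r$ maximal.
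\end{proof}

An irreducible $F$ not covered by the lemma is a binomial in $U$, and then $E(F)$ is degenerate.

\begin{lemma}\label{le:ax}
Let $F$ be irreducible, and let $Y$ be a component of $\ZZ(E(F))$ which is not a hyperplane with normal in $\Gamma$. If $E(Q)$ vanishes on $Y$, then $F$ divides $Q$.
\end{lemma}

\begin{proof}
Ax's theorem \cite{Ax} says that if holomorphic functions $g_1,\dots,g_N$ on a connected manifold are linearly independent over $\Q$ modulo constants, then the transcendence degree of $\C(g_j,e^{g_j})$ over $\C$ is at least $N$ plus the rank of their Jacobian. Applied to the functions $\lambda_j\cdot z$ on the regular part of $Y$, it gives the lower bound $N+n-1$. So the prime ideal of all $Q$ with $E(Q)|_Y=0$ has height at most 1, and it contains $F$.
\end{proof}

\begin{lemma}\label{le:hyper}
Let $F$ be irreducible and $f=E(F)$ non-degenerate.
\begin{enumerate}[(i)]
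\item The normal of every hyperplane in $\ZZ(f)$ is proportional to a difference of two frequencies.
\item If $f\in\cP_n$, these hyperplanes are finite in number. They pass through the origin if $F$ has algebraic coefficients.
\item $\ZZ(f)$ has a component which is not a hyperplane, and $f$ vanishes to first order along every such component.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise the frequencies remain distinct on the hyperplane, so all $p_\lambda$ vanish on it. Its equation then divides $F$, and $f$ is degenerate.

(ii) By (i) we may fix the normal, and by a unimodular change assume that the hyperplane is $\{z_1=c\}$. Expand $F$ in the variables other than $X_1,U_1$. The coefficients are Laurent polynomials in $X_1,U_1$ without a common factor, and all vanish at $(c,e^c)$. This leaves finitely many $c$. If $F$ has algebraic coefficients, then $c$ and $e^c$ are both algebraic, so $c=0$ by Lindemann's theorem.

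(iii) Comparing degrees and Newton polytopes, we see that if $F$ divides $D_uF$, then $D_uF$ is a constant multiple of $F$. In that case $\lambda\cdot u$ is the same for all frequencies, and all $\partial_up_\lambda$ vanish. As $f$ is non-degenerate, every linear hyperplane therefore contains a vector $u$ with $F\nmid D_uF$. Together with Lemma~\ref{le:ax}, this proves the statement about the order of vanishing.

Suppose that all components are hyperplanes. By (i), they are level sets of finitely many linear forms $\ell_1,\dots,\ell_k$. Choose $u_j\in\ker\ell_j$ with $F\nmid D_{u_j}F$, and choose $v$ with $F\nmid D_vF$ and all $\ell_j(v)\ne0$. Hadamard's theorem on lines parallel to $v$ gives $\partial_v^2\log f=\sum_j\phi_j(\ell_j(z))$ for some meromorphic $\phi_j$. Hence $\partial_{u_1}\cdots\partial_{u_k}\partial_v^2\log f=0$. But the rational function $D_{u_1}\cdots D_{u_k}D_v(D_vF/F)$ has a pole of order $k+2$ along $F=0$. This contradicts the injectivity of $E$.
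\end{proof}

It remains to prove the uniqueness in Theorem~\ref{thm:main}. We attach two functions to a component $Y$ of $\ZZ(f)$ and a vector $v\in\R^n$. The divisor of $f$ has order at most 1. By the theorem of Lelong and Stoll \cite[Ch.~3]{LG}, its part supported on $Y$ is the divisor of an entire function $g$ of order at most 1. Put
$$\Omega=-\partial_v^2\log g,\qquad A=f^2\Omega .$$
Then $A$ is entire. If the line $z+\C v$ is not contained in $Y$, Hadamard's theorem gives
\begin{equation}\label{eq:omega}
\Omega(z)=\sum_{g(z+\zeta v)=0}\zeta^{-2},
\end{equation}
where zeros are counted with multiplicity.

\begin{lemma}\label{le:omega}
Let $h(x)=\max_{\lambda\in\Lambda}\lambda\cdot x$.
\begin{enumerate}[(i)]
\item There is $N_0$ such that each function $\zeta\mapsto f(z+\zeta v)$ either vanishes identically or has at most $N_0$ zeros in any horizontal strip of height 1. In the latter case, for each $\eta>0$, the terms of \eqref{eq:omega} with $|\zeta|\ge\eta$ have absolute sum bounded independently of $z$.
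\item $|A(z)|\le C(1+|z|)^Ce^{2h(x)}$ for some constant $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on the number of zeros is classical \cite[Part III, Problem 206.2]{PS}, and it implies the rest of (i). It also provides a circle $|\zeta|=r\in[1,2]$ at a distance from all zeros which is bounded below independently of $z$. On this circle $\Omega$ is bounded, so (ii) follows from the maximum principle, and by continuity on lines where $f$ vanishes.
\end{proof}

\section{Case of exponential sums}\label{sec:sums}

\begin{proposition}\label{prop:sums}
If $f\in\cS_2$ is irreducible, then $\ZZ(f)$ has at most one component which is not a line.
\end{proposition}

We use the following facts \cite[\S\S7.3, 7.4]{Hormander}. Let $\phi$ be bounded and holomorphic on a tube $O+i\R^n$, with $O$ open and convex. There is a unique distribution $\widehat\phi$ such that, for every $x\in O$, the Fourier transform of $y\mapsto\phi(x+iy)$ is $e^{\xi\cdot x}\widehat\phi$. We normalize it so that $e^{\lambda\cdot z}$ corresponds to the unit mass at $\lambda$, and call its support the \emph{spectrum} of $\phi$. The distribution has finite order and does not change when $O$ is shrunk. If $O$ contains a ray with direction $u$, the spectrum lies in $\{\xi\cdot u\le0\}$. A set is called \emph{discrete} if its bounded subsets are finite.

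Suppose that $Y_1\neq Y_2$ are components of $\ZZ(f)$ which are not lines. Then the convex hull $\Delta$ of $\Lambda$ is two-dimensional. Choose $v\in\R^2$ so that the numbers $\lambda\cdot v$, $\lambda\in\Lambda$, are distinct, and let $\Omega$ and $A$ be attached to $Y_1$ and $v$.

For a vertex $\lambda$ of $\Delta$ put
$$O_\lambda=\{x\in\R^2:\ (\lambda-\lambda')\cdot x>K_0\text{ for all }\lambda'\in\Lambda\setminus\{\lambda\}\}.$$
For large $K_0$, one term of $f$ dominates on the tube over a fixed neighbourhood of $O_\lambda$. By Lemma~\ref{le:omega}, $\Omega$ is bounded on $O_\lambda+i\R^2$. Let $T_\lambda$ be the corresponding distribution. Then
\begin{equation}\label{eq:cone}
\operatorname{supp}T_\lambda\subset\{\xi\cdot u\le0\}\quad\text{whenever $\lambda$ maximizes $\lambda\cdot u$ over $\Delta$.}
\end{equation}

\begin{lemma}\label{le:jump}
Let $\tau=[\lambda,\lambda']$ be an edge of $\Delta$ with outer normal $u_\tau$. There is a discrete set $\Pi_\tau\subset[0,\infty)$, containing $0$, such that $T_\lambda-T_{\lambda'}$ is supported on the lines $\{-\xi\cdot u_\tau=\beta\}$, $\beta\in\Pi_\tau$.
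\end{lemma}

\begin{proof}
Use coordinates $z=tv-su_\tau$. Then
$$e^{-\lambda\cdot z}f=f_0(t)+\sum_{\beta>0}f_\beta(t)e^{\beta s},$$
where the sum is finite, the $f_\beta$ are exponential sums, and $f_0\neq0$. Choose $K$, and then $K'$, so large that for $\re s<-K'$ the function $f$ has no zeros with $K-1\le|\re t|\le K+2$, and the two regions $K<\pm\re t<K+1$ lie over $O_\lambda$ and $O_{\lambda'}$. We also require the zeros of $f_0$ to satisfy $|\re t|<K-2$.

Let $\Omega_\tau$ be the part of the sum \eqref{eq:omega} coming from points with $|\re t|<K$. We first split it into finite groups. The zeros of $f_0$ are bounded in number in each horizontal strip of height 1. So for small $\eta$, each connected component of their $\eta$-neighbourhood contains at most $m$ zeros, with $m$ fixed. Outside this neighbourhood $|f_0|$ is bounded below on $|\re t|\le K$, by Hurwitz's theorem applied to limits of vertical translates of $f_0$. Increase $K'$. By Rouch\'e's theorem, for $\re s<-K'$ all zeros of $f(\cdot,s)$ with $|\re t|<K$ lie in these components, at most $m$ in each.

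Fix one such component. The monic polynomial in $t$ whose roots are the zeros of $f(\cdot,s)$ in it has coefficients which are holomorphic functions of the finitely many quantities $e^{\beta s}$ near $0$. Apply Lemma~\ref{le:puiseux} of the Appendix to the semigroup generated by these $\beta$. It gives a discrete semigroup $\Pi_\tau$, \emph{the same for all components}, such that each root $\psi(s)$ is an absolutely convergent series $\sum_{\beta\in\Pi_\tau}a_\beta e^{\beta s}$ on some left half-plane.

The graph of each $\psi$ lies in one component of $\ZZ(f)$. So on that half-plane the contribution of our group of zeros to $\Omega_\tau$ is the sum of $(t-\psi(s))^{-2}$ over a fixed set of roots. For fixed $t$ with $|\re t|>K$, this is again a series with exponents in $\Pi_\tau$. The contribution is bounded and holomorphic on the whole half-plane $\re s<-K'$, hence has spectrum in $\Pi_\tau$ there.

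The sum of the contributions converges uniformly in $s$. Therefore $\Omega_\tau(t,\cdot)$ has spectrum in $\Pi_\tau$ for each such $t$. It follows that on both regions $K<\pm\re t<K+1$ the spectrum of $\Omega_\tau$ lies on the stated lines. Finally, $\Omega-\Omega_\tau$ is bounded and holomorphic on the convex tube $|\re t|<K+1$, $\re s<-K'$. It contributes the same distribution to $T_\lambda$ and to $T_{\lambda'}$.
\end{proof}

The lines in Lemma~\ref{le:jump}, taken over all edges, form a locally finite family. Let $\mathcal X$ be the discrete set of points lying on two non-parallel lines of this family.

\begin{lemma}\label{le:support}
For every vertex $\lambda$, the support of $T_\lambda$ lies in the union of $\mathcal X$ and the lines $\{\xi\cdot u_\tau=0\}$.
\end{lemma}

\begin{proof}
Let $\xi\in\operatorname{supp}T_\lambda\setminus\mathcal X$. There is an edge $\tau$ such that all lines of the family through $\xi$ are parallel to $\tau$. By Lemma~\ref{le:jump}, the two endpoints of any edge not parallel to $\tau$ give the same distribution near $\xi$. Walking from $\lambda$ along such edges, we can reach a vertex maximizing the product with $u_\tau$, and also a vertex minimizing it. By \eqref{eq:cone}, $\xi\cdot u_\tau\le0$ and $\xi\cdot u_\tau\ge0$.
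\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
Fix a vertex $\lambda$, take $k$ larger than the order of $T_\lambda$, and put
$$\Theta=\Bigl(\prod_\tau\partial_{u_\tau}^k\Bigr)\Omega .$$
Over $O_\lambda$ this function corresponds to $\prod_\tau(\xi\cdot u_\tau)^k\,T_\lambda$. By Lemma~\ref{le:support}, its spectrum lies in $\mathcal X$.

For large $l$, the function $q=f^l\Theta$ is a polynomial in derivatives of $A$ and $f$. By Lemma~\ref{le:omega} and the Paley--Wiener--Schwartz theorem, its spectrum is compact. It is also discrete, because it lies in finitely many translates of $\mathcal X$. Hence it is finite, and $q$ is an exponential polynomial.

Enlarge $\Gamma$ so that $f=E(F)$ and $q=E(Q)$, with $F$ irreducible. As $Y_1$ is not a line, the vectors $v$ and $u_\tau$ are transverse to it at a general point. So $\Theta$ has a pole along $Y_1$. Cancelling powers of $F$, we get $\Theta=E(Q')/f^{l'}$ with $l'>0$ and $F\nmid Q'$. But $\Theta$ is holomorphic at a general point of $Y_2$, so $E(Q')$ vanishes on $Y_2$. This contradicts Lemma~\ref{le:ax}.
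\end{proof}

\section{Case of two exponentials in two variables}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $F\in\C[X_1,X_2,U_1^{\pm1},U_2^{\pm1}]$ be stably irreducible, with two-dimensional Newton polygon $\Delta$, and let $f=F(z,e^z)$. Then $\ZZ(f)$ has at most one component which is not a line.
\end{proposition}

Throughout this section we suppose that $Y_1\ne Y_2$ are two such components. We will construct a proper factor of $F$.

After a unimodular change, no edge of $\Delta$ is parallel to the first axis. The factors of $F$ over the algebraic closure of $\C(X)$ are conjugate, so their Newton polygons are homothetic to $\Delta$. By Lemma~\ref{le:ritt}, after replacing $F$ by $F(mX,U^m)$ we may assume that
$$F=p(X)\,U^\nu\,G_1\cdots G_r .$$
Here the $G_i$ are distinct, conjugate, stably irreducible Laurent polynomials in $U$, whose coefficients are algebraic functions of $X$. We normalize the lexicographically largest term of each $G_i$ to be $1$. The local determinations of the $G_i$ will be called \emph{branches}.

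Let $J(X,U_1)$ be the discriminant of $F$ with respect to $U_2$, and let $\beta_1,\beta_2,\dots$ be its distinct non-zero roots in $U_1$. Consider the following finite list of algebraic functions: the non-zero coefficients of $F$, $J$ and the $G_i$, the roots $\beta_j$, and their non-zero differences. Choose a polynomial $b\ne0$ such that all determinations of these functions are holomorphic and non-zero where $b\neq0$.

Let $\cB\subset\PP^1$ be the finite set consisting of the zeros of the leading form of $b$, and of the directions annihilated by a difference of two frequencies of $f$. For each point $[a]\in\cB$, complete $a$ to a basis $a,a'$ of $\C^2$, chosen real if the point is real, and write $z=sa+ta'$. Let $\cD_\eps\subset\PP^1$ be the complement of the discs $|t|\le\eps|s|$ around the points of $\cB$, and put
$$\cC_\eps=\{z\in\C^2:\ [z]\in\cD_\eps,\ |z|>R_\eps\}.$$
The number $\eps$ is small, and $R_\eps$ is large and may be increased during the proof. Constants denoted by $C$ may depend on $\eps$.

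By Lemma~\ref{le:hyper}, the lines contained in $\ZZ(f)$ do not meet $\cC_\eps$. Every function $\alpha$ in our list satisfies
\begin{equation}\label{eq:slow}
|z|^{-C}\le|\alpha(z)|\le|z|^C,\qquad|\nabla\alpha(z)|\le C|\alpha(z)|/|z|\qquad\text{on }\cC_\eps .
\end{equation}
The first bound is the \L ojasiewicz inequality. Applied on $\cC_{\eps/2}$ together with the Borel--Carath\'eodory inequality, it gives $|\nabla\alpha/\alpha|=O(\log|z|/|z|)$. The logarithm can be dropped, because a semialgebraic function of $R$ which is $O(\log R/R)$ is $O(1/R)$.

For an outer normal $u$ of an edge of $\Delta$, call $\R_{\ge0}u+i\R^2$ the \emph{wall} of $u$. Let $\Sigma$ be the union of the walls. Far from $\Sigma$ one monomial of $F$ dominates, so \eqref{eq:slow} implies
\begin{equation}\label{eq:near}
\sigma\in\cC_\eps,\ F(\sigma,e^w)=0\quad\Longrightarrow\quad\operatorname{dist}(w,\Sigma)\le C\log|\sigma| .
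\end{equation}
For a branch $G$ near $\sigma$ define
$$W(\sigma,G)=\{w\in\C^2:\ G(\sigma,e^w)=0,\ J(\sigma,e^{w_1})\ne0\},\qquad Y(G)=\{z:\ z\in W(z,G)\}.$$
By Lemma~\ref{le:ax}, only lines can be components of $\ZZ(f)$ on which $E(J)$ vanishes. Hence, inside $\cC_\eps$, the set $Y(G)$ is dense in the zero set of $G(z,e^z)$.

The next lemma compares $Y(G)$ with the periodic curve $W(\sigma,G)$. For a ball $B$, we denote by $cB$ the concentric ball with $c$ times the radius.

\begin{lemma}\label{le:motion}
There is $\delta>0$ with the following property. Let $\sigma_0\in\cC_\eps$ and $R=|\sigma_0|$. Let $B$ be the ball of radius $\delta R$ centered at $\sigma_0$, and let $G$ be a branch on $2B$.
\begin{enumerate}[(i)]
\item For every $\sigma\in B$ there is a homeomorphism $W(\sigma_0,G)\to W(\sigma,G)$ which moves points by at most $C\log R$.
\item There is a continuous map $\psi:W(\sigma_0,G)\cap\frac12B\to Y(G)$ which moves points by at most $C\log R$. Its image contains $Y(G)\cap\frac14B$, and $df\ne0$ on its image.
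\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta$ so small that $2B\subset\cC_{\eps/2}$. Choose $\eta=R^{-C}$ such that $2\eta\le|\beta_j|\le1/(2\eta)$ on $2B$. For $\sigma\in2B$, consider the function on
$$\{|\omega|\le\eta\}\cup\{|\omega|\ge1/\eta\}\cup\{\beta_j(\sigma_0)\}_j\subset\C$$
which is zero on the first two sets and equals $\beta_j(\sigma)-\beta_j(\sigma_0)$ at $\beta_j(\sigma_0)$. By \eqref{eq:slow}, its Lipschitz constant is $O(\delta)$. Whitney's extension operator is linear and increases Lipschitz constants by at most an absolute factor \cite[Ch.~VI, \S2]{Stein}. For small $\delta$, adding the extension to the identity therefore gives a homeomorphism $\chi_\sigma$ of $\C$. It depends holomorphically on $\sigma$, fixes the first two sets pointwise, and sends $\beta_j(\sigma_0)$ to $\beta_j(\sigma)$.

By our choice of coordinates, the extreme coefficients of $G$ with respect to $U_2$ are monomials in $U_1$. So $w\mapsto e^{w_1}$ makes $W(\sigma,G)$ an unramified covering of $\C^*\setminus\{\beta_j(\sigma)\}_j$. The maps $\chi_\sigma$ lift to homeomorphisms
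$$\Phi(\sigma,\cdot):W(\sigma_0,G)\to W(\sigma,G),$$
holomorphic in $\sigma$, with $\Phi(\sigma_0,w)=w$.

We claim that $\re\Phi(\sigma,w)-\re w=O(\log R)$ on $2B$. Note that no outer normal of $\Delta$ is parallel to the second axis. If $\eta<|e^{w_1}|<1/\eta$, the same holds for $\Phi_1$, and both real parts are $O(\log R)$ by \eqref{eq:near}. Otherwise $\Phi_1=w_1$. Then \eqref{eq:near} confines $\re\Phi_2$ to a bounded number of intervals of length $O(\log R)$, and the claim follows because $2B$ is connected.

The Borel--Carath\'eodory and Cauchy inequalities now give, on $\overline B$,
$$|\Phi(\sigma,w)-w|\le C\log R,\qquad\|d_\sigma\Phi\|\le C\log R/R<1/2 .$$
This proves (i). For $w\in\frac12B$, the map $\sigma\mapsto\Phi(\sigma,w)$ is a contraction of $\overline B$. Its fixed point $\psi(w)$ lies in $Y(G)$ and depends continuously on $w$. Conversely, every $z\in Y(G)\cap\frac14B$ equals $\Phi(z,w)$ for some $w\in\frac12B$, so $z=\psi(w)$.

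Finally, let $F_\sigma$ and $F_w$ be the partial differentials of $F(\sigma,e^w)$. Differentiating $F(\sigma,e^{\Phi(\sigma,w)})=0$ gives $F_\sigma=-F_w\,d_\sigma\Phi$. At a fixed point, $df=F_\sigma+F_w=F_w(I-d_\sigma\Phi)$. This is non-zero, since $J\ne0$ implies $F_w\ne0$.
\end{proof}

\begin{lemma}\label{le:coarse}
Let $\sigma\in\cC_\eps$, $W=W(\sigma,G)$ and $\rho\ge\log^2|\sigma|$.
\begin{enumerate}[(i)]
\item Every point of $\Sigma$ is within $C\log^2|\sigma|$ of $W$.
\item Any two points of $W$ within $\rho$ of a point $z\in i\R^2$ are joined by a path in $W$ staying within $C\rho$ of $z$.
\item Let $z$ and $z'=z+\zeta u$ lie in the wall of $u$. Every point of $W$ within $\rho$ of $z$ is joined to a point within $C\rho$ of $z'$ by a path in $W$ staying within $C\rho$ of the segment $[z,z']$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $\sigma=\sigma_*\in\cC_\eps$ with coordinates algebraically independent over the field generated by the coefficients of $F$. Then $G(\sigma_*,U)$ is stably irreducible. The image of $W$ in $(\C^*)^2$ is a punctured algebraic curve whose preimages under all maps $U\mapsto U^m$ are connected. So its fundamental group maps onto $\Z^2$, and $W$ is connected.

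Remove from this curve small punctured discs around the places where $U_1$ tends to $0$ or $\infty$, and let $W_0\subset W$ be the preimage of the remainder. The set $W_0$ is connected, has bounded real parts, and is invariant under $2\pi i\Z^2$. Fix loops representing a basis of $\Z^2$. Using their lifts, we can join any two points of $W_0$ at distance at most $\rho$ by a path in $W_0$ of diameter $O(\rho)$.

By Puiseux's theorem, each connected component of $W\setminus W_0$ is a half-plane attached to $W_0$, parametrized as $w_0+\zeta u+O(1)$ for $\re\zeta>0$. Here $u$ is an outer normal of $\Delta$, and every outer normal occurs. This gives (i) and (ii). For (iii), if $|\re z|$ exceeds a large multiple of $\rho$, then the given point lies on a half-plane with direction $u$. Otherwise it can be joined to such a half-plane by (ii). In both cases we then move along that half-plane.

Any $\sigma\in\cC_\eps$ is reached from $\sigma_*$ by a chain of $O(\log|\sigma|)$ balls as in Lemma~\ref{le:motion}. So $W(\sigma,G)$ is the image of one of the $r$ curves at $\sigma_*$ under a homeomorphism moving points by $O(\log^2|\sigma|)$. This transfers the three statements.
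\end{proof}

\begin{lemma}\label{le:label}
Let $z\in\Sigma\cap\cC_\eps$ and let $G$ be a branch at $z$. The points of $Y(G)$ within $|z|^{1/2}$ of $z$ form a non-empty subset of the regular part of a single component $\kappa(z,G)$ of $\ZZ(f)$. The function $\kappa$ is locally constant.
\end{lemma}

\begin{proof}
By Lemmas~\ref{le:motion}(ii) and \ref{le:coarse}(i), there are such points within $O(\log^2|z|)$ of $z$. This will also give local constancy. Recall that a path on which $df\ne0$ stays in one component of $\ZZ(f)$.

If $z\in i\R^2$, the images under $\psi$ of the paths in Lemma~\ref{le:coarse}(ii) join any two points of $Y(G)$ within $O(|z|^{1/2})$ of $z$.

In general, write $z=z^0+\zeta_0u$ with $z^0\in i\R^2$ and $\zeta_0\ge0$. Since $[u]\in\cB$, the vectors $z^0$ and $u$ are independent. The map $\zeta\mapsto[z^0+\zeta u]$ sends the half-plane $\re\zeta\ge0$ onto a closed hemisphere bounded by $\PP^1(\R)$, with $[u]$ removed. The intersection of this hemisphere with $\cD_\eps$ is connected and meets $\PP^1(\R)$. Over it, $|z^0+\zeta u|$ is comparable to the constant $|\det(z^0,u)|$, hence to $|z|$.

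We can therefore join $z$ to a point $z'\in i\R^2$, inside this half-plane, by a bounded number of segments, each lying in a ball $\frac18B$ of Lemma~\ref{le:motion}. Apply Lemmas~\ref{le:coarse}(iii) and \ref{le:motion}(ii) along each segment. They join every point of $Y(G)$ within $|z|^{1/2}$ of $z$ to a point of $Y(G')$ within $O(|z|^{1/2})$ of $z'$, where $G'$ is the continuation of $G$. The previous case finishes the proof.
\end{proof}

\begin{lemma}\label{le:global}
For every small $\eps$ there is a Laurent polynomial $\widetilde G(z,U)$ with the following properties. Its coefficients are single-valued and holomorphic on $\cC_\eps$. Locally it is the product of a non-empty proper subset of the branches. The divisor of $\widetilde G(z,e^z)$ on $\cC_\eps$ is the part of the divisor of $f$ supported on $Y_1$.
\end{lemma}

\begin{proof}
For $z\in\Sigma\cap\cC_\eps$, let $S(z)$ be the set of branches with $\kappa(z,G)=Y_1$. We show that this locally constant family extends to a locally constant family on $\cC_\eps$.

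If $[z]$ is not real, then $\re(e^{i\vartheta}z)$ describes an ellipse around the origin. So the circle $\{e^{i\vartheta}z\}$ meets each wall exactly once. Let $u,u'$ be consecutive outer normals, and consider the following condition: continuation along the arc between their walls carries $S$ at one end to $S$ at the other. The condition is open and closed in $z$. Over each open hemisphere $\cC_\eps$ is connected, so it suffices to check it once for each hemisphere.

Choose a real vector $y$ with $iy\in\cC_\eps$ such that neither $y$ nor $-y$ lies in the closed angle between $u$ and $u'$. For $z$ close to $iy$, the whole arc is close to $iy$ or to $-iy$. The condition then holds, because $S$ is locally constant on $\Sigma$. Thus $S$ extends over both open hemispheres.

Now let $iy\in\cC_\eps$ be arbitrary. Each of the two extensions has trivial monodromy along the circles near $\{e^{i\vartheta}iy\}$, so continues to a neighbourhood of this circle. The points $iy+\theta u$, with $\theta>0$ small, lie in $\Sigma$ and over the hemisphere determined by the sign of $\det(u,y)$. Both signs occur among the outer normals. Hence both extensions agree with $S(iy)$, and they glue.

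Carry out this construction on $\cC_{\eps/2}$, and let $\widetilde G$ be the product of the branches in $S$. By \eqref{eq:near}, every zero $z\in\cC_\eps$ of $f$ is within $O(\log|z|)$ of $\Sigma$. Lemma~\ref{le:label} now gives the statement about divisors.

Finally, suppose that the closure of $Y_j$ in $\PP^2$ meets the line at infinity only in $\cB$. Then $Y_j$ is algebraic by the theorems of Remmert--Stein and Chow, contrary to Lemma~\ref{le:ax}. So for small $\eps$ both $Y_1$ and $Y_2$ meet $\cC_\eps$, however large $R_\eps$ is. Hence $S$ is non-empty and proper.
\end{proof}

\begin{lemma}\label{le:rational}
For small $\eps$, the coefficients of $\widetilde G$ are rational functions.
\end{lemma}

\begin{proof}
We take $\widetilde G$ to be defined on $\cC_{\eps/2}$. Choose $v\in\R^2$ with irrational slope, and let $\Omega$ and $A$ be attached to $Y_1$ and $v$. By Lemma~\ref{le:global}, the function
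$$H=\Omega+\partial_v^2\log\widetilde G(z,e^z)$$
is holomorphic on $\cC_{\eps/2}$. Put
$$\mathbf A(z,U)=F^2\bigl(H-D_v^2\log\widetilde G\bigr)=\sum_{\mu\in2\Delta\cap\Z^2}A_\mu(z)U^\mu ,$$
so that $A(z)=\mathbf A(z,e^z)$.

The $A_\mu$ have polynomial growth on $\cC_\eps$. Indeed, the coefficients of $F^2D_v^2\log\widetilde G$ do, so Lemma~\ref{le:omega} gives $|Hf^2|\le|z|^Ce^{2h(x)}$. The functions $\zeta\mapsto f(z+\zeta v)$ lie in a fixed finite-dimensional space. By compactness of its unit sphere, there is a circle $|\zeta|=r\in[1,2]$, depending on $z$, on which
$$|f(z+\zeta v)|\ge C^{-1}\max_\lambda|p_\lambda(z)e^{\lambda\cdot z}|\ge|z|^{-C}e^{h(x)} .$$
The maximum principle gives $|H|\le|z|^C$, as required.

Fix $[a]\in\cB$, with its coordinates $z=sa+ta'$. On the region $\eps<|t/s|<2\eps$, with $|s|$ large, we have
$$A=\sum_cA^{(c)}e^{cs},\qquad A^{(c)}=\sum_{\mu\cdot a=c}A_\mu(z)e^{t\,\mu\cdot a'} .$$
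We claim that each $A^{(c)}$ extends holomorphically to the solid cone $|t|<2\eps|s|$, with $|s|$ large. For $k\ge0$, put
$$I_c(s)=\oint_{|t|=3\eps|s|/2}t^kA^{(c)}\,dt .$$
These functions are holomorphic for large $|s|$, and are $O(e^{C_1\eps|s|})$ with $C_1$ independent of $\eps$. Since $A$ is entire, $\sum_cI_c(s)e^{cs}=0$.

Suppose that some $I_c$ is non-zero, and take a vertex $c$ of the convex hull of such indices. Along a suitable ray the last identity gives $I_c=O(e^{(C_1\eps-\gamma)|s|})$, where $\gamma>0$ depends only on $\Delta$ and $a$. For small $\eps$ this rate of decay exceeds the exponential type of $I_c$. Then $I_c=0$ by the Phragm\'en--Lindel\"of principle \cite{Levin}, a contradiction. So all $I_c$ vanish for all $k$. The Laurent expansion of $A^{(c)}$ in $t$ has no negative powers, which proves the claim.

For each $\theta\in\C$, the function $\mathbf A(z,e^{z+\theta a})=\sum_cA^{(c)}e^{c(s+\theta)}$ therefore extends to the solid cone. Divide it by $F(z,e^{z+\theta a})^2$ and subtract the same quotient for $\theta=0$. The function $H$ cancels, and we find that
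$$(D_v^2\log\widetilde G)(z,e^{z+\theta a})-(D_v^2\log\widetilde G)(z,e^z)$$
extends to a single-valued meromorphic function on the solid cone.

Let $\widetilde G'$ be the continuation of $\widetilde G$ along a loop in the solid cone avoiding $\{b=0\}$, and put $\Psi=D_v^2\log(\widetilde G/\widetilde G')$. We have shown that $\Psi(z,e^{z+\theta a})=\Psi(z,e^z)$. The functions $e^{z_1},e^{z_2}$ are algebraically independent over the algebraic functions. Hence $\Psi(z,U)$ is invariant under the group $U\mapsto e^{\theta a}U$, and so is each of its polar curves in $U$.

No branch $G$ divides $D_vG$. Otherwise our normalization would force $D_vG=0$, and a non-zero algebraic coefficient $\alpha$ would satisfy $\partial_v\alpha=-(\mu\cdot v)\alpha$ with $\mu\cdot v\ne0$. So every branch occurring in exactly one of $\widetilde G$ and $\widetilde G'$ defines a polar curve of $\Psi$. Such a curve cannot be invariant, because its Newton polygon is two-dimensional. Thus $\widetilde G'=\widetilde G$.

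This applies to every point of $\cB$. So the coefficients of $\widetilde G$ are single-valued on the complement of a ball and of $\{b=0\}$. After multiplication by a polynomial they become locally bounded, and then entire by the extension theorems of Riemann and Hartogs. An entire algebraic function is a polynomial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By Lemmas~\ref{le:global} and \ref{le:rational}, $\widetilde G$ is a proper non-trivial factor of $F$ in $\C(X)[U^{\pm1}]$. By Gauss's lemma, this contradicts the irreducibility of $F$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We first derive from Proposition~\ref{prop:two} a one-variable statement of the kind studied by Ritt \cite{Ritt29}.

\begin{lemma}\label{le:algebraic}
A meromorphic function $\phi$ on $\C$ which is algebraic over $\C(z,e^z)$ belongs to $\C(z,e^{z/m})$ for some $m$.
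\end{lemma}

\begin{proof}
Let $\phi\ne0$, and let $Q(X_1,U_1,U_2)$ be irreducible with $Q(z,e^z,\phi)=0$. If the Newton polygon of $Q$ is a segment, then $\phi e^{\kappa z}$ is algebraic over $\C(z)$ for some $\kappa\in\Q$. Being meromorphic, it is rational.

Otherwise, let $Y$ be a component of the curve $e^{z_2}=\phi(z_1)$. By Lemma~\ref{le:ritt}, it is a component of the zero set of $H(z_1,e^{z_1/m},e^{z_2/m})$, for some $m$ and some stably irreducible $H$ with two-dimensional Newton polygon. If $Y$ is a line, it is rational by Lemma~\ref{le:hyper}, and $\phi=ce^{\kappa z}$ with $\kappa\in\Q$.

If $Y$ is not a line, then Proposition~\ref{prop:two} and Lemma~\ref{le:hyper} show that this zero set is the union of $Y$ and finitely many lines. So, for general $z_1$, every root $U_2$ of $H(z_1,e^{z_1/m},U_2)$ satisfies $U_2^m=\phi(z_1)$. Thus $\phi$ is the mean of the $m$-th powers of these roots, which lies in $\C(z_1,e^{z_1/m})$.
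\end{proof}

\begin{proposition}\label{prop:P}
If $F$ is stably irreducible and $f=F(z,e^z)$, then $\ZZ(f)\subset\C^n$ has at most one component which is not a rational hyperplane.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. Let $n=2$. By Proposition~\ref{prop:two} and Lemma~\ref{le:hyper}(i), we may assume that the Newton polygon has dimension at most 1. After a unimodular change, $F=F(X_1,X_2,U_1)$. A component other than a line $z_1=c$ is then given by a monic polynomial in $z_2$. Its coefficients are meromorphic in $z_1$ and algebraic over $\C(z_1,e^{z_1})$. By Lemma~\ref{le:algebraic}, this polynomial is a factor of some $F(X,U_1^m)$ over $\C(X_1,U_1)$. By stable irreducibility, there is only one such component.

Now let $n\ge3$, and argue by induction. Suppose that $Y_1\ne Y_2$ are components which are not rational hyperplanes. The vectors $v\in\Q^n$ with $Y_j+\C v=Y_j$ form a subspace $L_j$ of dimension at most $n-2$. After a unimodular change, each $L_j$ is either zero or not contained in $\{z_n=0\}$.

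We consider the sections by $\{z_n=c\}$. Those of $Y_j$ are non-empty for an open set of $c$. For all but countably many $c$, none of their components is a rational hyperplane of $\C^{n-1}$. Otherwise $Y_j$ would contain uncountably many translates of one rational subspace of $\{z_n=0\}$ of dimension $n-2$. It would then be invariant under that subspace, contrary to our choice of coordinates.

Write $X',U'$ for the first $n-1$ variables of each kind. Call a polynomial \emph{special} if, up to a unit, it is a polynomial in $\mu\cdot X'$ and $(U')^{\pm\mu}$ for a single $\mu\in\Z^{n-1}$. The factors of $F$ over the algebraic closure of $\C(X_n,U_n)$ are conjugate. They are not special, since otherwise general sections would consist of rational hyperplanes. By Lemma~\ref{le:ritt}, after replacing $F$ by $F(mX,U^m)$, we may assume that these factors $H_1,\dots,H_r$ are stably irreducible and not special. Normalize their lexicographically largest coefficients to be $1$. After the substitution $(X_n,U_n)=(c,e^c)$, their coefficients are locally holomorphic in $c$ outside a discrete set.

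Call $c$ \emph{generic} if $c$ and $e^c$ are algebraically independent over the field generated by the coefficients of $F$. Only countably many $c$ are not generic. For generic $c$ the substitution extends to an embedding of the fields of definition. So the $H_i$ remain stably irreducible, pairwise coprime and not special. Each $E(H_i)$ is then non-degenerate, or is a unit times a linear polynomial with irrational normal. By induction and Lemma~\ref{le:hyper}, its zero set has exactly one component $T_i(c)$ which is not a rational hyperplane. By Lemma~\ref{le:ax}, the gradient of $f$ along the section does not vanish identically on $T_i(c)$. Hence $T_i(c)$ lies in a unique component $\kappa_i(c)$ of $\ZZ(f)$.

The function $\kappa_i$ is locally constant on generic points. To see this, choose a point of $T_i(c)$ where that gradient is non-zero and is not proportional to a difference of two exponents of $H_i$. Such a point exists because $T_i(c)$ is not a rational hyperplane. By the implicit function theorem, the section at every nearby $c'$ has a nearby point with the same properties, on the same component of $\ZZ(f)$. For generic $c'$ this point lies on $T_i(c')$, by Lemma~\ref{le:hyper}(i).

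The generic points of a disc form a connected set. So the product of those $H_i$ with $\kappa_i=Y_1$ has single-valued coefficients outside a discrete set. Being algebraic over $\C(c,e^c)$, these coefficients are meromorphic on $\C$. By Lemma~\ref{le:algebraic}, the product is a factor of some $F(X,U',U_n^m)$ over $\C(X_n,U_n)$. It is non-trivial and proper, since both $Y_1$ and $Y_2$ occur among the $\kappa_i$. This contradicts stable irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{le:hyper} and Proposition~\ref{prop:P}, only the uniqueness for $f=E(F)\in\cS_n$ remains to be proved. Suppose that $Y_1\ne Y_2$ are components which are not hyperplanes. For $v,v'\in\R^n$ put
$$\xi=(\partial_{v'}f)v-(\partial_vf)v',\qquad k=\sum_{i,j}\xi_i\xi_j\,\frac{\partial^2f}{\partial z_i\partial z_j}.$$
The function $k$ vanishes on any line in $\ZZ(f)$ parallel to the plane $\C v+\C v'$. Each $Y_j$ has a point where $df\ne0$ and the second fundamental form is non-zero. At that point $k$ is a non-zero polynomial in $v,v'$. So we can choose independent $v,v'$ such that $k$ vanishes identically on neither $Y_j$, and the numbers $\lambda_1\cdot v,\dots,\lambda_N\cdot v$ are linearly independent over $\Q$.

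Then $f$ vanishes on no line parallel to $v$, so the function $\Omega$ attached to $Y_j$ and $v$ is not identically zero. By \eqref{eq:omega}, it vanishes on every line parallel to $v$ which misses $Y_j$. Hence almost every plane $z^0+\C v+\C v'$ meets both $Y_j$. By Sard's theorem, almost every such plane meets $Y_1\cap Y_2$ and $Y_j\cap\ZZ(k)$ in discrete sets, since these have dimension at most $n-2$.

On such a plane, $\ZZ(f)$ has two components which are not lines. The restriction of $f$ is given by $F$ with each $U_j$ multiplied by a constant, evaluated at exponentials with frequencies independent over $\Q$. It is therefore irreducible in $\cS_2$. This contradicts Proposition~\ref{prop:sums}.
\end{proof}

\begin{proof}[Proof of the corollaries]
For Corollary~\ref{cor:number}, consider an irreducible factor of $P$ of degree $d_i$. Either it is a binomial in $U$ and contributes only hyperplanes, or by Lemma~\ref{le:ritt} it gives at most $d_i^2$ irreducible factors in $\cP_n$. Each of these contributes at most one component which is not a hyperplane, and $\sum d_i^2\le d^2$. Sharpness is Example~\ref{ex:sharp}.

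In Corollary~\ref{cor:factors}, $f$ is a unit times a product of non-degenerate irreducible elements. By Theorem~\ref{thm:main} and Lemma~\ref{le:hyper}(iii), each of them has a reduced and irreducible divisor. So the divisor of any entire factor is the divisor of a partial product.

In Corollary~\ref{cor:real}, the complexification of the submanifold is an open piece of a component of $\ZZ(f)$ which is not a hyperplane. The entire function vanishes on that component, and Theorem~\ref{thm:main} describes all the others.

In Corollary~\ref{cor:phase}, let $f$ and $g$ be the Laplace transforms of $\mu$ and $\nu$, and write $g^*(z)=\overline{g(-\bar z)}$. Then $gg^*=ff^*$. The divisor of $ff^*$ has two components, counted with multiplicity, so $g$ has the same divisor as $f$ or as $f^*$. The quotient has no zeros and has order at most 1, hence equals $e^{\alpha+\lambda\cdot z}$. It has modulus 1 on $i\R^n$, so $\lambda\in\R^n$ and $\re\alpha=0$.
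\end{proof}

\section{Open questions}\label{sec:open}

1.\quad We expect the first assertion of Theorem~\ref{thm:main} to hold for polynomial coefficients together with arbitrary real, or even complex, frequencies. Our arguments do not prove this. Section~\ref{sec:sums} needs real frequencies and constant coefficients to obtain exact information about spectra. Section~\ref{sec:two} needs the curves $W(\sigma,G)$ to be periodic.
\medskip

2.\quad Is the number of hyperplanes in Theorem~\ref{thm:main} finite for $f\in\cS_n$ as well? This is a question about common zeros of coprime exponential sums in one variable, the subject of Shapiro's conjecture.
\medskip

3.\quad It would be interesting to have an analogue in higher codimension, for intersections of algebraic varieties with the graph of the exponential map. There even the existence of points is the subject of Zilber's exponential-algebraic closedness conjecture.

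\section{Appendix}

Here we prove the uniform version of Puiseux's theorem used in Lemma~\ref{le:jump}. By a \emph{discrete semigroup} we mean a discrete subset of $[0,\infty)$ which contains $0$ and is closed under addition. Every discrete subset of $[0,\infty)$ generates one. Let $\Dir(\Pi)$ be the ring of series $\sum_{\beta\in\Pi}a_\beta e^{\beta s}$ which converge absolutely on some left half-plane. Substituting elements of $\Dir(\Pi)$ into a function which is holomorphic near their constant terms gives an element of $\Dir(\Pi)$.

\begin{lemma}\label{le:puiseux}
For every discrete semigroup $\Pi$ and every $m$ there is a discrete semigroup $\Pi^*$, depending only on $\Pi$ and $m$, such that every monic polynomial of degree at most $m$ over $\Dir(\Pi)$ splits into linear factors over $\Dir(\Pi^*)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being trivial. It suffices to treat degree exactly $m$. Subtracting the mean of the roots, we may assume that the polynomial is $T^m+a_2T^{m-2}+\dots+a_m$, with not all $a_j$ zero. Let $\operatorname{ord}a_j$ be the least exponent in $a_j$, and put
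$$\theta=\min_j\frac{\operatorname{ord}a_j}{j}\in\frac1{m!}\Pi .$$
The substitution $T=e^{\theta s}T'$ gives a monic polynomial with coefficients $a_je^{-j\theta s}$. They lie in $\Dir(\Pi_\theta)$, where $\Pi_\theta$ is the discrete semigroup generated by the non-negative elements of the sets $\Pi-j\theta$, $0\le j\le m$.

The polynomial formed by the constant terms is not $(T')^m$, and its roots have sum zero. So it is a product of two coprime monic polynomials of lower degree. By the implicit function theorem, this factorization lifts to $\Dir(\Pi_\theta)$. By induction, the roots $T'$ lie in $\Dir(\Pi_\theta^*)$, for a discrete semigroup $\Pi_\theta^*$ depending only on $\Pi$, $\theta$ and $m$.

Only finitely many values of $\theta$ lie below any given bound. Hence the union of $\Pi$ and all the sets $\theta+\Pi_\theta^*$ is discrete. The semigroup it generates has the required property.
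\end{proof}

\end{document}
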